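# Set mappings on the pairs of $\aleph_\omega$ with no infinite free set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Hajnal proved from the Continuum Hypothesis that every finite-valued set mapping on the pairs of $\omega_2$ has an infinite free set. Komjáth and Shelah showed that, without an assumption on cardinal arithmetic, no $\omega_n$ is large enough for this conclusion. We show that $\aleph_\omega$ is not large enough either: there is consistently a finite-valued set mapping on the pairs of $\aleph_\omega$ with no infinite free set. The same holds for $2k$-tuples on $\aleph_{\omega\cdot k}$. The proof forces a mapping of fixed order to imitate a given algebra whose operations have unbounded arity.

We also consider Dougherty's question on the least possible rank of the tree of finite free sequences in an algebra of size $\aleph_\omega$. We characterize this rank in ZFC by means of Galvin–Hajnal norms, and show that it can be exactly $\aleph_\omega$.

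## 1. Introduction

Assign to each pair $m<n$ of natural numbers the finite set $\{0,\dots,m-1\}$. Then, among any three numbers, one belongs to the set assigned to the other two. In general, given a function $f$ from the $r$-element subsets of a cardinal $\kappa$ to subsets of $\kappa$, a set $Y$ is called *free* if no member of $Y$ belongs to the value of $f$ at $r$ other members of $Y$. Kuratowski [12] showed that every finite-valued $f$ has a free set of size $r+1$ exactly when $\kappa\ge\aleph_r$.

Infinite free sets are more delicate. For $r=1$ they exist whenever $\kappa$ is uncountable; see Hajnal [7]. For $r=2$, Erdős and Hajnal [5] obtained them for $\kappa=\omega_2$ from the Continuum Hypothesis. Hajnal and Máté [8] obtained arbitrarily large finite free sets in ZFC, and asked about infinite ones. Komjáth [10] showed that these need not exist in $\omega_2$, and Komjáth and Shelah [11] extended this to every $\omega_n$. Mohsenipour and Shelah [13] gave another forcing construction of set mappings on $\omega_n$. As far as we know, no consistent counterexample of any fixed order $r$ was known at $\aleph_\omega$.

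The construction in [11] lowers the size of the values one cardinal at a time, starting at the top, and at $\aleph_\omega$ it has no first step. There is also a more serious difference between $\aleph_\omega$ and the cardinals below it. The *free subset problem* asks whether every algebra on $\kappa$ with countably many finitary operations has an infinite free subset. The answer is always negative for $\omega_n$, but Koepke [9] showed that a positive answer for $\aleph_\omega$ is equiconsistent with a measurable cardinal. So a counterexample for pairs has to refute a principle which may well hold in the ground model.

Our main result says that, over a model of GCH, a failure of this principle can always be converted into a failure for pairs.

**Theorem A.** *If ZFC is consistent, then so is the existence of a function $f\colon[\omega_\omega]^2\to[\omega_\omega]^{<\omega}$ with no infinite free set. In fact, every model of GCH in which $\aleph_\omega$ fails to have the free subset property has a cofinality-preserving extension containing such a function.*

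The order of $f$ cannot be lowered, and its finite free sets cannot be bounded in size, by the results just quoted. The sizes of its values cannot be bounded either, by Ramsey's theorem. For every $k$ we also obtain a counterexample of order $2k$ on $\aleph_{\omega\cdot k}$. We do not settle the case of pairs above $\aleph_\omega$.

Dougherty [4] showed that the free subset problem is equivalent to a problem about covering ${}^\omega\kappa$ by open sets which are narrow in the coordinate directions. He measured the complexity of a counterexample by the rank of its tree of finite free sequences. He proved that for $\kappa=\aleph_\omega$ this rank is at least $\kappa$, and at least the ordinal power $\kappa^\kappa$ if $\kappa$ is a strong limit. His Problem 8 asks for the least possible rank.

**Theorem B.** *The least such rank is the least ordinal $\rho$ for which some function from $\aleph_\omega$ into $\rho$ has Galvin–Hajnal norm at least $\rho$ modulo the sets of size at most $\mu$, for some infinite $\mu<\aleph_\omega$. It is consistent that this ordinal is $\aleph_\omega$.*

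The paper is arranged as follows. Section 2 fixes notation and recalls two facts about algebras. Section 3 contains the forcing construction, and Section 4 applies it to prove Theorem A and its extension to higher orders. Section 5 proves Theorem B and is independent of Sections 3 and 4. Section 6 lists some remaining questions.

## 2. Definitions and Basic Results

We work in ZFC. We write $[X]^r$ for the set of $r$-element subsets of $X$, and $[X]^{<\lambda}$ for the set of subsets of size less than $\lambda$. The $\alpha$th cardinal after $\tau$ is $\tau^{+\alpha}$. A forcing notion is *$\lambda$-closed* if every descending sequence of length less than $\lambda$ has a lower bound.

**Definition 2.1.**

(a) A *set mapping of order $r$* on $\kappa$ is a function $f\colon[\kappa]^r\to\mathcal P(\kappa)$. A set $Y\subseteq\kappa$ is *free* for $f$ if $x\notin f(v)$ whenever $v\in[Y]^r$ and $x\in Y\setminus v$. We write $(\kappa,r,\tau)\to\omega$ if every $f\colon[\kappa]^r\to[\kappa]^{<\tau}$ has an infinite free set.

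(b) An *algebra* $M$ on $\kappa$ is a collection of finitary operations on $\kappa$, possibly including constants. The closure of $S$ under these operations is $H_M(S)$. A set $S$ is *free* for $M$ if $x\notin H_M(S\setminus\{x\})$ for all $x\in S$. We write $\mathrm{Fr}(\kappa)$ if every algebra on $\kappa$ with countably many operations has an infinite free set.

(c) A finite or infinite sequence $\langle x_i\rangle$ is *independent* for $M$ if $x_i\notin H_M(\{x_j:j>i\})$ for every $i$.

An infinite sequence is independent if and only if all of its finite initial segments are. So, if $M$ has no infinite independent sequence, then the tree of finite independent sequences has a rank function, and $M$ has no infinite independent sequence in any forcing extension.

**Theorem 2.2 (Devlin and Paris [3]).** *If $V=L$, then $\mathrm{Fr}(\kappa)$ holds if and only if $\kappa\to(\omega)^{<\omega}_2$. In particular, it fails for every $\kappa$ below the first inaccessible cardinal.* ∎

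The next lemma is also known; see Koepke [9] and Shelah [14, 2.5(5)]. We include the short proof.

**Lemma 2.3.** *If $\mathrm{Fr}(\kappa)$ fails, then some algebra on $\kappa$ with countably many operations has no infinite independent sequence.*

*Proof.* Let $M$ have countably many operations and no infinite free set. For each term $t(\bar y,\bar z)$, add operations which compute from $x$ and $\bar z$ the coordinates of the lexicographically least tuple $\bar y$ of ordinals below $x$ with $t(\bar y,\bar z)=x$, when there is one. Repeat this $\omega$ times, and call the result $M$ again. It still has no infinite free set.

Suppose $M$ has an infinite independent sequence. Choose $x_0,x_1,\dots$ successively, each as small as possible subject to $\langle x_0,\dots,x_i\rangle$ being an initial segment of an infinite independent sequence. The resulting sequence is independent. Put $S_i=\{x_j:j>i\}$. We claim that
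$$x_i\notin H_M(\{y:y<x_i\}\cup S_i).$$

Otherwise, the added operations give a finite set $w\subseteq H_M(\{x_i\}\cup S_i)$ of ordinals below $x_i$ such that $x_i\in H_M(w\cup S_i)$. Since $x_i\notin H_M(S_i)$, some $y\in w$ lies outside $H_M(S_i)$. Replacing $x_i$ by $y$ does not enlarge the closure of the terms following any $x_j$ with $j<i$. So the new sequence is independent, contrary to the minimality of $x_i$.

The $x_i$ are distinct, so they have an infinite increasing subsequence. By the claim, its range is free for $M$, which is a contradiction. ∎

## 3. Sieves and Forcing

Throughout this section, $\tau$ is an infinite regular cardinal, $\tau_n=\tau^{+n}$, and $\mu=\tau^{+\omega}$. We also fix a set $K$ and an arbitrary function
$$h\colon[K]^{<\omega}\to[\mu]^{<\omega}.$$
We want a small-valued function on the pairs from $K$ which detects every ordinal that $h$ produces persistently on an infinite set. It will be the bottom layer of the following kind of object.

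**Definition 3.1.** A *sieve* for $h$ is a sequence $\langle(s_n,F_n):n<\omega\rangle$, where $s_0\subseteq s_1\subseteq\dots\subseteq K$ and $F_n\colon[s_n]^2\to[\mu]^{<\tau_n}$, such that the following hold for every $n$.

(a) $F_n(e)\subseteq F_{n+1}(e)$ for $e\in[s_n]^2$, and $\tau_n\subseteq F_{n+1}(e)$ for $e\in[s_{n+1}]^2$.

(b) Suppose that $u\subseteq s_n$ is finite, $|u|\ge2$, and $x\in h(u)$. If $x\in F_{n+1}(e)$ for *every* $e\in[u]^2$, then $x\in F_n(e)$ for *some* $e\in[u]^2$.

The sieve is *total* if $s_0=K$, and *small* if $|s_n|<\tau_n$ for all $n$.

A total sieve remains one in any extension with the same cardinals, so the following lemma applies to the infinite sets of any such extension.

**Lemma 3.2.** *Suppose that we are given a total sieve for $h$, an ordinal $x<\mu$, and an infinite set $Y\subseteq K$ such that $x\notin F_0(e)$ for all $e\in[Y]^2$. Then there is an infinite $Y'\subseteq Y$ such that $x\notin h(u)$ for every finite $u\subseteq Y'$ with $|u|\ge2$.*

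*Proof.* Fix $m$ with $x<\tau_m$. By (a), $x\in F_{m+1}(e)$ for every pair $e$. Color each $e\in[Y]^2$ by the least $n\le m$ such that $x\in F_{n+1}(e)$. By Ramsey's theorem, there is an infinite $Y'\subseteq Y$ whose pairs all have the same color $n$. Then $x\in F_{n+1}(e)\setminus F_n(e)$ for all $e\in[Y']^2$, and (b) gives the conclusion. ∎

Let $P$ be the set of small sieves for $h$. Write $p=\langle(s^p_n,F^p_n):n<\omega\rangle$, and put $q\le p$ if $s^q_n\supseteq s^p_n$ and $F^q_n$ extends $F^p_n$ for all $n$. Thus the value at a pair is never changed once it has been assigned.

We will combine two conditions by giving each new pair as large a value as the level above allows. This is the device used by Komjáth and Shelah [11]. Treating infinitely many levels in a single partial order is in the spirit of Baumgartner's thinning-out construction [1]. The new ingredient is clause (b), which replaces the generic rank functions of [11]. It requires no well-foundedness at the level above, so the construction does not need a top level.

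**Lemma 3.3.** *Let $p,q\in P$, and suppose that $F^p_n$ and $F^q_n$ agree on $[s^p_n\cap s^q_n]^2$ for every $n$. Then $p$ and $q$ have a common extension $r\in P$ with $s^r_n=s^p_n\cup s^q_n$ for every $n$.*

*Proof.* Put $s_n=s^p_n\cup s^q_n$. Call a pair $e\in[s_n]^2$ *old at level $n$* if it is included in $s^p_n$ or in $s^q_n$, and *new at level $n$* otherwise. A pair which is old at one level is old at all higher levels. Let
$$X_n=\tau_{n-1}\cup\bigcup\{h(u):u\in[s_n]^{<\omega}\},$$
where $\tau_{-1}=\varnothing$. Then $|X_n|<\tau_n$ and $X_n\subseteq X_{n+1}$.

If $e$ is old at level $n$, let $F_n(e)$ be the value given by $p$ or $q$. If $e$ is new at level $n$, let $m>n$ be the least level at which it is old, and put $F_n(e)=X_n\cap F_m(e)$. If there is no such $m$, put $F_n(e)=X_n$. Since the sets $X_n$ increase, in either case we have
$$F_n(e)=X_n\cap F_{n+1}(e)\qquad\text{whenever $e$ is new at level $n$.}\tag{3.1}$$

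The first part of (a) is inherited from $p$ or $q$ for old pairs, and follows from (3.1) for new pairs. The second part is also inherited for old pairs. For a pair $e$ which is new at level $n+1$, it holds because $\tau_n\subseteq X_{n+1}$, and $\tau_n\subseteq F_m(e)$ at every level $m>n+1$ at which $e$ is old.

To verify (b), let $u$ and $x$ satisfy its hypotheses at level $n$. If $u\subseteq s^p_n$ or $u\subseteq s^q_n$, we can apply (b) for $p$ or for $q$. Otherwise, choose $y\in u\setminus s^p_n$ and $z\in u\setminus s^q_n$. Then $y\ne z$, and $e=\{y,z\}$ is new at level $n$. We have $x\in h(u)\subseteq X_n$ and $x\in F_{n+1}(e)$, so $x\in F_n(e)$ by (3.1). ∎

**Theorem 3.4.** *Assume that $\tau^{<\tau}=\tau$, and that $2^\nu=\nu^+$ for $\tau\le\nu\le\mu$. Then $P$ is $\tau$-closed, preserves all cofinalities, and adds a total sieve for $h$.*

*Proof.* Each instance of (a) or (b) involves only finitely many pairs, and the cardinals $\tau_n$ are regular. Hence the levelwise union of a descending sequence of fewer than $\tau$ conditions is a condition.

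For $y\in K$, there is a condition with $s_n=\{y\}$ for all $n$. By Lemma 3.3, it is compatible with every condition. So the levelwise union of a generic filter is a total sieve.

It remains to consider cofinalities. The hypotheses imply that $\tau_n^{<\tau_n}=\tau_n$ for every $n$. Fix $n$, and let
$$P^n=\{p\in P:s^p_n=\varnothing\}.$$
Taking unions again, we see that $P^n$ is $\tau_{n+1}$-closed. For $p\in P$, let $p^n\in P^n$ be obtained by emptying the levels $0,\dots,n$, and let $p_n$ be the restriction of $p$ to those levels. If $G$ is generic for $P^n$, define
$$Q_n=\{p_n:p\in P,\ p^n\in G\},$$
ordered by levelwise extension.

Observe that, if $p\in P$ and $p'\le p^n$ in $P^n$, then $p_n$ together with the upper levels of $p'$ is a condition in $P$. This is because $p'$ does not change $F^p_{n+1}$ on the pairs from $s^p_n$. It follows that
$$p\mapsto(p^n,\check p_n)$$
is an isomorphism of $P$ with a dense subset of $P^n*\dot Q_n$. Indeed, it preserves the order in both directions. Given $(p',\dot q)$, we can strengthen $p'$ so that, for some $p\in P$, it extends $p^n$ and forces $\dot q=\check p_n$. The observation then gives the required member of $P$.

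*Claim. In $V[G]$, the partial order $Q_n$ has the $\tau_{n+1}$-chain condition.*

By closure, $\tau_{n+1}=\tau_n^+$ and $\tau_n^{<\tau_n}=\tau_n$ still hold in $V[G]$. Let $F_{n+1}$ be the union of the functions $F^p_{n+1}$ for $p\in G$. Suppose we are given $\tau_{n+1}$ members of $Q_n$. We may assume that their top domains $s^q_n$ form a $\Delta$-system with root $a$. The set
$$B=\bigcup\{F_{n+1}(e):e\in[a]^2\}$$
has size at most $\tau_n$. For each of our conditions $q$ and each $m\le n$, the restriction of $F^q_m$ to $[s^q_m\cap a]^2$ is, by (a), a partial function from $[a]^2$ into $[B]^{<\tau_n}$. Since $|a|<\tau_n$, there are at most $\tau_n$ possibilities for the sequence of these restrictions. Hence two of the conditions, $q$ and $q'$, have the same restrictions.

Since $G$ is a filter, there is one $p\in G$ whose upper levels complete both $q$ and $q'$ to members of $P$. These two members satisfy the hypothesis of Lemma 3.3. Their common extension $r$ from that lemma has no new pairs above level $n$, so $r^n=p$. Therefore $r_n\in Q_n$ extends both $q$ and $q'$. This proves the claim.

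Now let $\lambda\ge\tau_{n+1}$ be regular in $V$. Its cofinality remains at least $\tau_{n+1}$ after forcing with $P^n$, by closure, and then after forcing with $Q_n$, by the claim. Taking $\lambda=\tau_{n+1}$ shows that $P$ preserves the regularity of each $\tau_{n+1}$. Taking $\lambda=\mu^+$ and letting $n$ vary shows that the new cofinality of $\mu^+$ exceeds every $\tau_n$. As $\mu$ is singular, $\mu^+$ remains regular. Regular cardinals up to $\tau$ are preserved by closure.

Finally, $P$ has the $\mu^{++}$-chain condition. The sets $\bigcup_n s^p_n$ have size at most $\mu$, and $(\mu^+)^\mu=\mu^+$. So, among any $\mu^{++}$ conditions, there are $\mu^{++}$ for which these sets form a $\Delta$-system. There are at most $2^\mu=\mu^+$ possibilities for the restriction of a condition to the root, and two conditions with the same restriction are compatible by Lemma 3.3. Hence the regular cardinals above $\mu^+$ are preserved as well. ∎

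## 4. Set Mappings with No Infinite Free Set

Lemma 3.2 concerns only ordinals below $\tau^{+\omega}$, because its proof needs a coloring with finitely many colors. But the set $K$ was arbitrary, and this allows us to go past a singular cardinal at the cost of two more arguments.

**Definition 4.1.** Let $h\colon[K]^{<\omega}\to[\kappa]^{<\omega}$. A function $f\colon[K]^r\to\mathcal P(\kappa)$ *controls* $h$ if the following holds. Whenever $x<\kappa$, $Y\subseteq K$ is infinite, and $x\notin f(v)$ for all $v\in[Y]^r$, there is an infinite $Y'\subseteq Y$ such that $x\notin h(u)$ for all finite $u\subseteq Y'$ with $|u|\ge2$.

**Proposition 4.2.** *Let $\tau$ be regular, $1\le k<\omega$, and $\kappa=\tau^{+\omega\cdot k}$. Assume that $\tau^{<\tau}=\tau$, and that $2^\nu=\nu^+$ for $\tau\le\nu\le\kappa$. For any set $K$ and any $h\colon[K]^{<\omega}\to[\kappa]^{<\omega}$, there is a $\tau$-closed, cofinality-preserving forcing which adds a function $f\colon[K]^{2k}\to[\kappa]^{<\tau}$ controlling $h$.*

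*Proof.* We use induction on $k$. For $k=1$, add a total sieve by Theorem 3.4 and let $f=F_0$. Lemma 3.2 says that $f$ controls $h$.

Suppose the result holds for $k$. Let $\lambda=\tau^{+\omega\cdot k}$ and $\kappa=\tau^{+\omega\cdot(k+1)}=(\lambda^+)^{+\omega}$. Apply Theorem 3.4 with $\lambda^+$ in place of $\tau$. This gives an extension $V_1$ containing a total sieve for $h$, whose bottom function $F$ has values of size at most $\lambda$. The forcing is $\lambda^+$-closed, so the assumptions on cardinal arithmetic up to and including $\lambda$ remain true in $V_1$.

In $V_1$, choose an injection $i_e\colon F(e)\to\lambda$ for each $e\in[K]^2$. Let $K'=[K]^2\times K$, and define $h'\colon[K']^{<\omega}\to[\lambda]^{<\omega}$ by
$$h'(\{e\}\times u)=i_e[h(u)\cap F(e)]$$
for nonempty finite $u\subseteq K$, with $h'$ empty on all other sets. By the induction hypothesis, there is a further extension $V_2$ containing a function $f'\colon[K']^{2k}\to[\lambda]^{<\tau}$ which controls $h'$. For $v\in[K]^{2k+2}$, put
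$$f(v)=\bigcup_{e\in[v]^2}i_e^{-1}\bigl[f'(\{e\}\times(v\setminus e))\bigr].$$
This set has size less than $\tau$.

Work in $V_2$, and suppose that $Y\subseteq K$ is infinite and $x\notin f(v)$ for all $v\in[Y]^{2k+2}$. If $x\notin F(e)$ for all $e\in[Y]^2$, then Lemma 3.2 gives the required $Y'$.

Otherwise, fix $e\in[Y]^2$ with $x\in F(e)$. By the definition of $f$, the ordinal $i_e(x)$ is not in the value of $f'$ at any $2k$ members of $\{e\}\times(Y\setminus e)$. Since $f'$ controls $h'$, there is an infinite $Y'\subseteq Y\setminus e$ such that $i_e(x)\notin h'(\{e\}\times u)$ for all finite $u\subseteq Y'$ with $|u|\ge2$. For each such $u$ we have $x\notin h(u)$. ∎

**Theorem 4.3.** *Assume GCH. Let $\tau$ be regular, $1\le k<\omega$, and $\kappa=\tau^{+\omega\cdot k}$, and suppose that $\mathrm{Fr}(\kappa)$ fails. Then there is a $\tau$-closed, cofinality-preserving forcing which adds a set mapping $f\colon[\kappa]^{2k}\to[\kappa]^{<\tau}$ with no infinite free set.*

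*Proof.* By Lemma 2.3, fix an algebra $M$ on $\kappa$ with countably many operations and no infinite independent sequence. List its terms as $t_0,t_1,\dots$. For finite $u\subseteq\kappa$, let $h(u)$ be the finite set of values of the terms $t_i$, $i<|u|$, at arguments from $u$. Then, for every infinite $Y\subseteq\kappa$,
$$H_M(Y)=\bigcup\{h(u):u\in[Y]^{<\omega},\ |u|\ge2\}.\tag{4.1}$$
Use Proposition 4.2, with $K=\kappa$, to add a function $f\colon[\kappa]^{2k}\to[\kappa]^{<\tau}$ controlling $h$.

Suppose that $Y_0$ is an infinite free set for $f$ in the extension. We construct infinite sets $Y_0\supseteq Y_1\supseteq\cdots$ and points $x_i\in Y_i$. Given $Y_i$, choose any $x_i\in Y_i$. By freeness, $x_i\notin f(v)$ for all $v\in[Y_i\setminus\{x_i\}]^{2k}$. Since $f$ controls $h$, equation (4.1) gives an infinite $Y_{i+1}\subseteq Y_i\setminus\{x_i\}$ such that $x_i\notin H_M(Y_{i+1})$.

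For $j>i$ we have $x_j\in Y_{i+1}$. So $\langle x_i:i<\omega\rangle$ is independent for $M$. But, as noted in Section 2, forcing cannot add such a sequence. ∎

**Corollary 4.4.** *For each $k\ge1$, if ZFC is consistent, then so is $(\aleph_{\omega\cdot k},2k,\omega)\not\to\omega$.*

*Proof.* Apply Theorem 4.3 over $L$ with $\tau=\omega$, using Theorem 2.2. ∎

The case $k=1$ of Theorem 4.3 and Corollary 4.4 is Theorem A.

The result can also be stated in the language of [4]. A set $A\subseteq{}^\omega\kappa$ is *$\aleph_1$-narrow in the $n$th coordinate* if it meets each line in that coordinate direction in a countable set. Given $f$ as in Theorem A, let $A_n$ consist of those $s\in{}^\omega\omega_\omega$ for which $s(n)$ either repeats another coordinate of $s$ or belongs to the value of $f$ at two other coordinates. Then $A_n$ is $\aleph_1$-narrow in the $n$th coordinate, and the sets $A_n$ cover the space. So there can be a narrow open covering of ${}^\omega\omega_\omega$ in which membership is always witnessed by at most three coordinates.

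## 5. The Least Rank of a Tree of Free Sequences

For an algebra $M$, let $T_M$ be the tree of finite one-to-one sequences whose ranges are free for $M$. If $M$ has no infinite free set, this tree is well-founded. The rank $\mathrm{rk}_M(\sigma)$ of a node is the least ordinal above the ranks of its immediate extensions, and the rank of $T_M$ is that of the empty sequence. (For infinite ranks this agrees with the convention of [4].)

Let $\rho(\kappa)$ be the least rank of $T_M$, where $M$ ranges over the algebras on $\kappa$ with fewer than $\kappa$ operations and no infinite free set. If there is no such algebra, $\rho(\kappa)$ is undefined. We will use Dougherty's lower bound [4, Theorem 7.4]: *if $\kappa$ is an uncountable limit cardinal and $\rho(\kappa)$ is defined, then $\rho(\kappa)\ge\kappa$.*

For infinite $\mu<\kappa$ and ordinal-valued functions $f,g$ on $\kappa$, write $g<_\mu f$ if $g(x)<f(x)$ for all but at most $\mu$ points $x$. This relation is well-founded, and the Galvin–Hajnal norm [6] is its rank function:
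$$\|f\|_\mu=\sup\{\|g\|_\mu+1:g<_\mu f\}.$$

Shelah [15, §3] showed that, under a suitable independence principle for a sequence of filters, an ordinal $\zeta$ cannot have increasing chains of length $\zeta+1$ in all of the corresponding reduced powers. The first half of the next proof is a quantitative form of that kind of argument. The second half shows that the resulting bound is exact.

**Theorem 5.1.** *Let $\kappa$ be singular, and consider the following property of an ordinal $\rho$:*
$$\text{there are an infinite $\mu<\kappa$ and a function $f\colon\kappa\to\rho$ with $\|f\|_\mu\ge\rho$.}\tag{5.1}$$
*Then $\rho(\kappa)$ is defined if and only if some ordinal satisfies (5.1), and in that case it is the least such ordinal. Moreover, if $\mu$ witnesses (5.1), then some algebra $M$ with $\mu$ operations has $T_M$ well-founded of rank at most $\rho$.*

*Proof.* First suppose that $\mu$ and $f$ witness (5.1). For each finite strictly decreasing sequence $d$ of ordinals below $\rho$, choose $g_d\colon\kappa\to\rho$ by recursion so that
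$$g_{\langle\rangle}=f,\qquad g_{d^\frown\langle\alpha\rangle}<_\mu g_d,\qquad\|g_{d^\frown\langle\alpha\rangle}\|_\mu\ge\alpha.$$
This is possible by the definition of the norm; the values can be kept below $\rho$ by changing at most $\mu$ of them. Let $E_{d^\frown\langle\alpha\rangle}$ be the set of $x$ with $g_{d^\frown\langle\alpha\rangle}(x)\ge g_d(x)$. It has size at most $\mu$.

We define an ordinal $r(\sigma)<\rho$ for each nonempty finite sequence $\sigma$ from $\kappa$, by recursion on length. For a sequence $\pi$ of length $n$, write
$$d(\pi)=\langle r(\pi{\restriction}1),\dots,r(\pi{\restriction}n)\rangle;$$
this is empty if $n=0$. Put
$$r(\langle x\rangle^\frown\pi)=g_{d(\pi)}(x)$$
if $d(\pi)$ is strictly decreasing, and $r(\langle x\rangle^\frown\pi)=0$ otherwise. Let $M$ have $\mu$ operations of each positive arity, chosen so that
$$E_{d(\pi)}\subseteq H_M(\operatorname{range}\pi)$$
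whenever $\pi$ is nonempty and $d(\pi)$ is strictly decreasing.

We show by induction on length that $d(\sigma)$ is strictly decreasing for every independent $\sigma$. Write $\sigma=\langle x\rangle^\frown\pi$, where $\pi$ has length $n$. Then $\pi$ is independent, so $d(\pi)$ is strictly decreasing. The entries of $d(\sigma)$ are therefore the ordinals $g_{d(\pi\restriction i)}(x)$ for $i\le n$. Since $x\notin H_M(\operatorname{range}\pi)$, the point $x$ lies in none of the sets $E_{d(\pi\restriction i)}$ for $1\le i\le n$. Hence these entries strictly decrease.

Every member of $T_M$ is independent. So $r$ maps the nonempty members of $T_M$ into $\rho$ and decreases under proper extension. Thus $T_M$ is well-founded of rank at most $\rho$, and $\rho(\kappa)\le\rho$.

Conversely, suppose that $\rho=\rho(\kappa)$ is defined and is attained by $M$. Choose an infinite $\mu<\kappa$ which is at least $\operatorname{cf}\kappa$ and at least the number of operations of $M$. Partition $\kappa$ into sets $A_i$, $i<\operatorname{cf}\kappa$, each of size less than $\kappa$. Let $M_i$ be $M$ together with a constant for every member of $A_i$. It has fewer than $\kappa$ operations and no infinite free set, so $T_{M_i}$ has rank at least $\rho$. Also,
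$$\text{if }\sigma\in T_{M_i}\text{ and }x\in A_i\setminus H_M(\operatorname{range}\sigma),\text{ then }\langle x\rangle^\frown\sigma\in T_M.\tag{5.2}$$
Indeed, $x$ is not generated by the members of $\sigma$, and no member of $\sigma$ is generated by the others together with $x$, because $x$ is a constant of $M_i$.

Given a family $\bar\sigma=\langle\sigma_i\rangle$ with $\sigma_i\in T_{M_i}$, define
$$\varphi_{\bar\sigma}(x)=\mathrm{rk}_M(\langle x\rangle^\frown\sigma_i)\qquad(x\in A_i),$$
with value $0$ if this sequence is not in $T_M$. We claim that $\|\varphi_{\bar\sigma}\|_\mu\ge\alpha$ whenever $\mathrm{rk}_{M_i}(\sigma_i)\ge\alpha$ for all $i$.

The proof is by induction on $\alpha$. Given $\beta<\alpha$, choose for each $i$ an immediate extension $\sigma'_i$ of $\sigma_i$ of rank at least $\beta$ in $T_{M_i}$. By (5.2), $\varphi_{\bar\sigma'}(x)<\varphi_{\bar\sigma}(x)$ outside the set $\bigcup_iH_M(\operatorname{range}\sigma'_i)$, which has size at most $\mu$. Hence $\|\varphi_{\bar\sigma}\|_\mu>\|\varphi_{\bar\sigma'}\|_\mu\ge\beta$, proving the claim.

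When every $\sigma_i$ is empty, $\varphi_{\bar\sigma}$ maps $\kappa$ into $\rho$ and has norm at least $\rho$. So $\rho(\kappa)$ satisfies (5.1). ∎

For regular $\nu$, let $\mathfrak b(\nu)$ be the least size of a family of functions from $\nu$ to $\nu$ which is unbounded under eventual domination.

**Theorem 5.2.** *If $\mathfrak b(\omega_n)>\aleph_\omega$ for every $n\ge1$, then $\rho(\aleph_\omega)=\aleph_\omega$, and this rank is attained by an algebra with countably many operations.*

*Proof.* Let $\kappa=\aleph_\omega$. By Theorem 5.1 and Dougherty's lower bound, it is enough to find $f\colon\kappa\to\kappa$ with $\|f\|_{\aleph_0}\ge\kappa$. For $x<\kappa$, let $n(x)$ be the least $n$ with $x<\omega_n$. We will use the ordinal product
$$f(x)=\omega_{n(x)}\cdot(\omega_{n(x)}+1).$$

For each $m\ge1$, the hypothesis gives functions $g^m_\alpha\colon\omega_m\to\omega_m$, $\alpha<\kappa$, which increase under eventual domination. For $\alpha<\alpha'$, fix $t_m(\alpha,\alpha')<\omega_m$ such that
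$$g^m_\alpha(\zeta)<g^m_{\alpha'}(\zeta)\qquad\text{for all }\zeta\ge t_m(\alpha,\alpha').$$
For each limit ordinal $\beta<\kappa$, fix an increasing cofinal map $c_\beta\colon\operatorname{cf}\beta\to\beta$.

Let $d$ be a nonempty finite strictly decreasing sequence from $\kappa$, with last entry $\alpha$. Let $N_d$ be the least subset of $\kappa$ with the following properties:

- it contains all natural numbers and all the cardinals $\omega_n$;
- it contains all values of the functions $t_m$ at pairs of entries of $d$;
- it is closed under $\beta+1\mapsto\beta$ and $(\beta,\zeta)\mapsto c_\beta(\zeta)$.

This set is countable, and it grows when $d$ is extended.

Suppose $x\in\kappa\setminus N_d$, and let $\beta$ be the least member of $N_d$ above $x$. Then $\beta\le\omega_{n(x)}$. The closure properties show that $\beta$ is neither a successor nor of cofinality $\omega$. So $\operatorname{cf}\beta=\omega_m$ for some $m$ with $1\le m\le n(x)$. Let $\zeta$ be least with $c_\beta(\zeta)\ge x$. Every $\xi\in N_d\cap\omega_m$ has $c_\beta(\xi)\in N_d\cap\beta\subseteq x$, and therefore
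$$N_d\cap\omega_m\subseteq\zeta.\tag{5.3}$$
Put
$$\varphi_d(x)=\omega_{n(x)}\cdot\beta+g^m_\alpha(\zeta).$$
For $x\in N_d$, put $\varphi_d(x)=0$. In both cases $\varphi_d(x)<f(x)$.

Now let $d'=d^\frown\langle\alpha'\rangle$ with $\alpha'<\alpha$, and let $x\notin N_{d'}$. When we pass from $d$ to $d'$, the ordinal $\beta$ attached to $x$ either decreases or stays the same. If it decreases, then $\varphi_{d'}(x)<\varphi_d(x)$. If it stays the same, then so do $m$ and $\zeta$. Applying (5.3) to $d'$ gives $t_m(\alpha',\alpha)<\zeta$, so again $\varphi_{d'}(x)<\varphi_d(x)$.

Thus $\varphi_{d'}<_{\aleph_0}\varphi_d$. By induction on $\alpha$, we get $\|\varphi_d\|_{\aleph_0}\ge\alpha$ whenever $d$ ends with $\alpha$. Hence $\|f\|_{\aleph_0}\ge\kappa$. ∎

**Corollary 5.3.** *If ZFC is consistent, then so is $\rho(\aleph_\omega)=\aleph_\omega$.*

*Proof.* By the theorem of Cummings and Shelah [2] on the possible values of the cardinals $\mathfrak b(\nu)$, every model of GCH has a cofinality-preserving extension in which $\mathfrak b(\omega_n)=\aleph_{\omega+1}$ for all $n$. Apply Theorem 5.2 there. ∎

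This completes the proof of Theorem B. It shows that the lower bound $\aleph_\omega$ of [4] is the best one provable in ZFC, and that the strong limit assumption is needed for the larger bound $\kappa^\kappa$. By [4, Propositions 7.1 and 7.3], in the model of Corollary 5.3 there is an $\aleph_1$-narrow clopen partition of ${}^\omega\omega_\omega$ whose complexity is exactly $\aleph_\omega$.

## 6. Open Problems

1. Does ZFC prove $(\aleph_{\omega+1},2,\omega)\to\omega$? Corollary 4.4 gives a consistent counterexample of order four. For pairs, the difficulty is that an ordinal $x\ge\omega_\omega$ has infinitely many levels below it, so the coloring in Lemma 3.2 need not have an infinite homogeneous set.

2. Does ZFC prove $(\aleph_{\omega^2},r,\omega)\to\omega$ for every finite $r$? By Corollary 4.4, no smaller aleph can serve for all $r$.

3. What is the ordinal described by Theorem 5.1 when $\kappa=\aleph_\omega$ and $V=L$? Can Dougherty's bound $\kappa^\kappa$ be attained when $\aleph_\omega$ is a strong limit?

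4. Can Theorems A and B be combined? That is, can the tree of finite free sequences for a finite-valued set mapping on the pairs of $\aleph_\omega$ be well-founded of rank exactly $\aleph_\omega$?
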